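\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tcov}{\tau_{\mathrm{cov}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{{\bf A short proof of the cover time estimate for 2D lattices}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ding's theorem that, on the 2D box of side length $n$ with wired boundary and on the 2D torus, the cover time satisfies $\sqrt{\tcov/2n^2}=\sqrt{2/\pi}\,\log n+O(\log\log n)$ with probability tending to $1$. One argument handles both graphs. It uses no Gaussian free field, ballot theorem or decoupling inequality. The only results quoted are the asymptotics of the potential kernel and the difference estimate for harmonic functions.
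\end{abstract}

\section{Introduction}

The cover time $\tcov$ of a finite graph is the time at which a random walk reaches its last unvisited vertex. This note concerns two graphs. For the first, the \emph{wired box}, take an $n\times n$ box $A\subset\Z^2$, let $\partial A$ be the set of its vertices that have a neighbor outside $A$, and contract $\partial A$ to one vertex $v_0$, deleting loops and keeping multiple edges. The second is the \emph{torus} $\Z_n^2=(\Z/n\Z)^2$. On either graph the walk $(X_t)$ starts from an arbitrary vertex, and at rate $1$ it crosses a uniformly chosen incident edge.

We give a new proof of the following two theorems of Ding \cite{Ding12}.

\begin{theorem}\label{thm-wired}
There is an absolute constant $c>0$ such that, on the wired box, with probability $1-O(1/\log n)$,
\begin{equation}\label{eq-main}
\sqrt{2/\pi}\,\log n-c\log\log n\leq\sqrt{\tcov/2n^2}\leq\sqrt{2/\pi}\,\log n+\log\log n\,.
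\end{equation}
\end{theorem}

\begin{theorem}\label{thm-torus}
The bounds \eqref{eq-main} also hold with probability $1-O(1/\log n)$ on the torus $\Z_n^2$.
\end{theorem}

\noindent{\bf Remarks.} (1) In \cite{Ding12} the upper bound for the torus has an unspecified constant in front of $\log\log n$. (2) Sharper results are now known, as described next. The contribution of this note is the proof.

\subsection{Related works}

Dembo, Peres, Rosen and Zeitouni \cite{DPRZ04} found the leading order of the cover time of the torus, by a second moment argument for excursion counts between concentric circles. Schmidt \cite{Schmidt18} gave a simpler proof of the leading order for Brownian motion.

Ding's proof of Theorems~\ref{thm-wired} and \ref{thm-torus} goes through the Gaussian free field (GFF). It combines the generalized second Ray--Knight theorem, the estimate of Bramson and Zeitouni \cite{BZ12} for the maximum of the GFF, and detection and sprinkling arguments from \cite{Ding14}. The torus requires additional couplings. For the wired box, the stochastic domination of Lupu \cite{Lupu16} and Zhai \cite{Zhai14} can replace detection and sprinkling, but the estimate for the maximum of the GFF is still needed.

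The constant in front of $\log\log n$ was identified by Belius and Kistler \cite{BK17} for Brownian motion on the torus, and by Abe \cite{Abe21} for $\Z_n^2$. Tightness was proved by Belius, Rosen and Zeitouni \cite{BRZ20} for the sphere. Louidor and Saglietti \cite{LS24,LS26} proved tightness and then a limit law for wired domains. Recent preprints of Dembo, Rosen and Zeitouni \cite{DRZ26} and of Zhou \cite{Zhou26} give limit laws for the continuous and the discrete torus, respectively.

\subsection{A brief discussion}

The closest earlier arguments are those of \cite{BK17} and \cite{Abe21}, and we keep their framework. Around each vertex $x$ we draw circles whose radii grow by a factor $e$, the largest being small enough that most pairs of vertices have disjoint circles. We record the order in which the walk visits the circles. As in Abe's transfer lemma, we compare this record, path by path, with simple random walk on an interval. We then apply the second moment method to the unvisited vertices whose crossing counts stay above a barrier, a truncation that goes back to Bramson \cite{Bramson78}.

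Three steps of this scheme are long in \cite{BK17,Abe21}. An error $O(\log\log n)$ in \eqref{eq-main} allows us to lose powers of $\log n$, and with this freedom each of them has a short substitute.
\begin{enumerate}
\item \emph{The barrier estimate.} For the walk on the interval conditioned to avoid $0$, the normalized crossing counts form a martingale of bounded variance. We put the barrier just below its mean, and Cauchy--Schwarz gives the required bound (Lemma~\ref{lem-good}). This is the argument behind Marshall's one-sided Kolmogorov inequality \cite{Marshall60}.
\item \emph{The passage from crossings to time.} We use Kac's moment inequality, as in \cite{DPRZ04}, but we apply it inside the first moment (Lemma~\ref{lem-one}). Thus we need no estimate that holds for all centers simultaneously.
\item \emph{The two-point estimate.} We do not decouple nearby vertices $x$ and $y$, but treat $\{x,y\}$ as one target (Lemma~\ref{lem-near}). If $|x-y|\approx e^j$, a crossing at that scale hits this target with probability about $2/j$, against $1/j$ for $x$ alone. The barrier forces $2j^2$ crossings, so missing $y$ as well as $x$ costs a factor of about $e^{-2j}$, which balances the number of such $y$. Hitting estimates for pairs also appear in the study of late points \cite{DPRZ06}.
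\end{enumerate}
The boundary condition enters only through an estimate on expected hitting times (Lemma~\ref{lem-hit}).

\subsection{Preliminaries}

\noindent{\bf Notation.} Throughout, $n$ is large and $L=\log n$. The constants $c_1,c_2,\dots$ are positive and absolute, and so are the constants implied by $O(\cdot)$. We write $\tau_U$ for the hitting time of a set or a vertex $U$, and $|\cdot|$ for Euclidean distance, in the plane or on the torus. The \emph{bulk} consists of all vertices of the torus, or of the vertices of the box at distance at least $n/4$ from $\partial A$. We identify discs of radius less than $n/4$ around bulk vertices with discs in $\Z^2$.

\smallskip
\noindent{\bf Harmonic functions.} Let $\Delta$ be the generator of the walk, so that $\Delta f(z)$ is the mean change of $f$ in one jump from $z$. We quote two facts about $\Z^2$. First \cite[Section 4.4]{LL10}, the potential kernel $a$ satisfies, for a constant $\kappa$,
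\begin{equation}\label{eq-a}
a(0)=0\,,\qquad \Delta a=\one_{\{0\}}\,,\qquad a(z)=\tfrac2\pi\log|z|+\kappa+O(|z|^{-2})\quad(z\neq0)\,.
\end{equation}
Second \cite[Theorem 6.3.8]{LL10}, if $\Delta u=0$ on the disc of radius $R\geq1$ around $z$, and $|u|\leq M$ on this disc and its neighbors, then
\begin{equation}\label{eq-diff}
u(z')-u(z)=O(M/R)\qquad\mbox{for } z'\sim z\,.
\end{equation}

\smallskip
\noindent{\bf Moments of hitting times.} Suppose that $\E_z\tau_U\leq H$ for all $z$. The identity $\tau_U^k=k\int_0^{\tau_U}(\tau_U-s)^{k-1}ds$, the Markov property and induction give Kac's inequality
\begin{equation}\label{eq-kac}
\E_z\tau_U^k\leq k!\,H^{k-1}\,\E_z\tau_U\qquad(k\geq1)\,.
\end{equation}

\section{Hitting times on 2D box and torus}

In this section we estimate expected hitting times on both graphs, and deduce the upper bound in \eqref{eq-main} from a union bound.

\subsection{Estimates for expected hitting times}

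\begin{lemma}\label{lem-hit}
The following hold on the wired box and on the torus.
\begin{enumerate}
\item[(a)] For all $x$ and $z$, we have $\E_z\tau_x\leq\frac2\pi n^2L+O(n^2)$.
\item[(b)] If $x$ is in the bulk and $|z-x|\leq n/L^2$, then $\E_z\tau_x=n^2a(z-x)+O(n^2/L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the wired box $\E_z\tau_{v_0}=O(n^2)$, because $|X_t-z|^2-t$ is a martingale for the walk on $\Z^2$. So we may assume that $x\neq v_0$. On both graphs the stationary mass of $x$ is then $1/V$, where $V=n^2+O(n)$. Let $\phi(z)=\E_z\tau_x$. The function $\Delta\phi$ equals $-1$ off $x$ and has stationary mean zero, so $\Delta\phi=V\one_{\{x\}}-1$. Hence
$$u(z)=\phi(z)-Va(z-x)+|z-x|^2$$
vanishes at $x$ and is harmonic on $A\setminus\partial A$ in the wired case (with $\phi=\phi(v_0)$ on $\partial A$), and on the disc of radius $n/5$ around $x$ in the torus case.

We first prove (a) for the wired box. By the minimum principle $u(z')\leq0$ for some $z'\in\partial A$. Therefore $\phi(v_0)\leq Va(z'-x)\leq\frac2\pi n^2L+O(n^2)$, and it remains to note that $\phi(z)\leq\E_z\tau_{v_0}+\phi(v_0)$.

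For the torus, take $x=0$. Let $\xi$ range over the nonzero points of $\frac{2\pi}n\Z^2\cap(-\pi,\pi]^2$, and put $\lambda(\xi)=1-\frac12(\cos\xi_1+\cos\xi_2)$, so that $\Delta\cos(\xi\cdot z)=-\lambda(\xi)\cos(\xi\cdot z)$. Then $\phi(z)=\sum_\xi(1-\cos(\xi\cdot z))/\lambda(\xi)$, since the two sides vanish at $0$ and have the same image under $\Delta$. Running the walk for time $n^2$, we get
$$\phi(z)\leq n^2+\E_z\phi(X_{n^2})\leq n^2+\sum_\xi\frac{1+e^{-n^2\lambda(\xi)}}{\lambda(\xi)}=\frac2\pi n^2L+O(n^2)\,.$$
The last equality uses $\lambda(\xi)\geq|\xi|^2/\pi^2$ and $1/\lambda(\xi)=4/|\xi|^2+O(1)$.

Finally, let $x$ be in the bulk. By (a), $u=O(n^2L)$ on the disc of radius $n/5$ around $x$ and its neighbors. By \eqref{eq-diff}, $u$ changes by $O(nL)$ along each edge within distance $n/10$ of $x$. So $u(z)=O(n^2/L)$ for $|z-x|\leq n/L^2$, which gives (b).
\end{proof}

\subsection{Proof for the upper bound}

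Let $H=\frac2\pi n^2L+O(n^2)$ be the bound in Lemma~\ref{lem-hit}(a), and let $t^+=2n^2(\sqrt{2/\pi}\,L+\log L)^2$. Then $t^+/H=2L+\sqrt{8\pi}\log L+O(1)$. By \eqref{eq-kac}, we have $\E e^{\theta\tau_x}\leq(1-\theta H)^{-1}$ for $0\leq\theta<1/H$. Taking $\theta=1/H-1/t^+$, applying Markov's inequality and summing over $x$, we obtain
$$\P(\tcov>t^+)\leq n^2\,\frac{t^+}{H}\,e^{1-t^+/H}=O\big(L^{1-\sqrt{8\pi}}\big)=O(1/L)\,.$$
This proves the upper bound in both theorems.

\section{Random walk on concentric circles}

In this section we prove the lower bound, for both graphs at once. Set
$$m=\lfloor L-30\log L\rfloor\,,\qquad N=2m(m-1)\,,\qquad p=(1-1/m)^N\,.$$
Since $(1-1/m)^{m-1}\geq1/e$, we have
\begin{equation}\label{eq-p}
p\geq e^{-2m}\geq L^{60}/n^2\,.
\end{equation}

\subsection{Good paths on an interval}

By a \emph{path} we mean a nearest-neighbor path on the levels $\{0,\dots,m\}$ that starts at $m$ and stops at its $N$-th return to $m$. A step is \emph{inner} if it starts from a level in $\{1,\dots,m-1\}$. Let $|w|$ be the number of inner steps of a path $w$, so that simple random walk on $\{0,\dots,m\}$ follows $w$ with probability $2^{-|w|}$. Let $U_k=U_k(w)$ be the number of steps from $k$ to $k+1$. We call $w$ \emph{good} if
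$$w\mbox{ avoids }0\,,\qquad |w|\leq L^6\,,\qquad\mbox{and}\qquad U_k\geq2k^2\ \mbox{ for }1\leq k\leq m-1\,.$$
Write $g=\sum_{w\ \mathrm{good}}2^{-|w|}$.

\begin{lemma}\label{lem-good}
We have $\sum_{w\ \mathrm{avoids}\ 0}2^{-|w|}=p$ and $c_1p/L^2\leq g\leq p$.
\end{lemma}

\begin{proof}
Let $\Q$ be the law of the path of the Markov chain that moves from $m$ to $m-1$, and from $k\in\{1,\dots,m-1\}$ to $k\pm1$ with probability $\frac{k\pm1}{2k}$. Over the inner steps of one excursion from $m$, the product of the factors $\frac{k\pm1}{k}$ telescopes to $\frac m{m-1}$. So $\Q(w)=2^{-|w|}/p$ for every $w$ that avoids $0$. This proves the first claim, and it remains to show that $\Q(\mathrm{good})\geq c_1/L^2$.

We use the classical branching structure of crossing counts \cite{Harris52}. Construct the chain by placing at each level an independent sequence of i.i.d.\ coins, which direct the successive steps out of that level. For $2\leq k\leq m-1$, a path has $U_{k-1}$ steps from $k$ to $k-1$, and its last step out of $k$, if any, goes up. So $U_{k-1}$ is the number of ``down'' coins at level $k$ that precede the $U_k$-th ``up'' coin, and it is zero if $U_k=0$. As $U_{m-1}=N$, it follows by induction that $U_k$ is determined by the coins above level $k$. Given these coins, $U_{k-1}$ is a sum of $U_k$ independent geometric variables with mean $\frac{k-1}{k+1}$ and variance at most $2$. Hence
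$$M_k=\frac{U_k}{k(k+1)}\,,\qquad k=m-1,\,m-2,\,\dots,\,1\,,$$
is a martingale started from $2$, and
$$\E_\Q(M_{k-1}-M_k)^2\leq\frac{2\,\E_\Q U_k}{k^2(k-1)^2}=\frac{4(k+1)}{k(k-1)^2}=O(k^{-2})\,.$$

Stop the martingale when it first falls below $2-2/m$, or at $k=1$ if it never does. Let $Y$ be the stopped value minus $(2-2/m)$. Then $\E_\Q Y=2/m$ and $\E_\Q Y^2=O(1)$, so
$$2/m\leq\E_\Q[Y;\,Y\geq0]\leq O(1)\,\Q(Y\geq0)^{1/2}\,.$$
Thus $\Q(Y\geq0)\geq c_2/L^2$. On this event $U_k\geq2k(k+1)(1-1/m)\geq2k^2$ for all $1\leq k\leq m-1$. Finally, $\E_\Q|w|\leq2\sum_k\E_\Q U_k=O(L^3)$, so $\Q(|w|>L^6)=O(L^{-3})$. Subtracting this probability completes the proof.
\end{proof}

\subsection{A one-point estimate}

For $0\leq k\leq m$, let
$$r_k=L^7e^k\,,\qquad \mathcal C_k(x)=\{z:\ r_k-1<|z-x|\leq r_k\}\,.$$
Note that $r_m$ is of order $n/L^{23}$. Call $x$ \emph{admissible} if it lies in the bulk and the walk starts outside the disc of radius $r_m$ around $x$.

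Fix an admissible $x$. Starting from the first visit to $\mathcal C_m(x)$, record the index $k$ whenever the walk reaches a circle $\mathcal C_k(x)$ other than the one it visited last. The walk cannot jump over a circle, so this record, stopped at its $N$-th return to $m$, is a path. Denote this path by $W_x$, and let $\sigma_x$ be the time at which the walk completes it. If $W_x$ avoids $0$, then $\tau_x>\sigma_x$.

By \eqref{eq-a}, the function $h_x(z)=\frac\pi2(a(z-x)-\kappa)-7\log L$ is harmonic off $x$, and
\begin{equation}\label{eq-h}
h_x(z)=\log(|z-x|/L^7)+O(|z-x|^{-2})\quad(z\neq x)\,,\qquad h_x=k+O(L^{-7})\ \mbox{ on }\mathcal C_k(x)\,.
\end{equation}
Optional stopping shows that inner steps are almost fair: for $1\leq k\leq m-1$ and all $z\in\mathcal C_k(x)$,
\begin{equation}\label{eq-step}
\P_z\big(\tau_{\mathcal C_{k+1}(x)}<\tau_{\mathcal C_{k-1}(x)}\big)=\tfrac12+O(L^{-7})\,.
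\end{equation}
Applying the strong Markov property at the start of each step, we get
\begin{equation}\label{eq-path}
\P(W_x=w)=(1+O(1/L))\,2^{-|w|}\qquad\mbox{whenever }|w|\leq L^6\,.
\end{equation}

For a constant $c>0$, define
$$t^-=\tfrac4\pi n^2L(L-c\log L)\,,\qquad F_x=\{W_x\mbox{ is good and }\sigma_x>t^-\}\,.$$
On $F_x$, the vertex $x$ is still unvisited at time $t^-$.

\begin{lemma}\label{lem-one}
If $c$ is a large enough absolute constant, then $\P(F_x)=(1+O(1/L))\,g$ for all admissible $x$.
\end{lemma}

\begin{proof}
By \eqref{eq-path}, it suffices to show that $\P(W_x=w,\ \sigma_x\leq t^-)\leq2^{-|w|}/L$ for each good $w$.

Let $T$ be the hitting time of the disc $\{z:|z-x|\leq r_{m-1}\}$, and let $\phi(z)=\E_z\tau_x$. Starting from $z$ outside this disc, we have $X_T\in\mathcal C_{m-1}(x)$ and $\E_zT=\phi(z)-\E_z\phi(X_T)$. So Lemma~\ref{lem-hit} and \eqref{eq-a} give
\begin{align*}
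\E_zT&\leq\tfrac2\pi n^2\log(n/r_{m-1})+O(n^2)=O(n^2\log L)&&\mbox{for all }z\,,\\
\E_zT&=\tfrac2\pi n^2+O(n^2/L)&&\mbox{for }z\in\mathcal C_m(x)\,.
\end{align*}
Let $z\in\mathcal C_m(x)$ and $\theta=1/(n^2L)$. By \eqref{eq-kac} we have $\E_zT^2=O(n^4\log L)$, and therefore
\begin{equation}\label{eq-laplace}
\E_ze^{-\theta T}\leq1-\theta\,\E_zT+\theta^2\,\E_zT^2\leq\exp\Big(-\frac2{\pi L}+O\Big(\frac{\log L}{L^2}\Big)\Big)\,.
\end{equation}

The time $\sigma_x$ is at least the total duration of the $N$ steps from $m$ to $m-1$. Apply the strong Markov property at the start of each step of $w$, using \eqref{eq-laplace} for these $N$ steps and \eqref{eq-step} for the inner ones. Since $N=2L^2+O(L\log L)$, this yields
$$\E[e^{-\theta\sigma_x};\,W_x=w]\leq2^{-|w|}\exp\big(-\tfrac4\pi L+O(\log L)\big)\,.$$
Multiplying by $e^{\theta t^-}$, we get $\P(W_x=w,\ \sigma_x\leq t^-)\leq2^{-|w|}L^{O(1)-4c/\pi}$. The term $O(1)$ does not depend on $c$, so the lemma follows.
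\end{proof}

From now on, $c$ is fixed as in the preceding lemma.

\subsection{Two-point estimates}

We begin with vertices whose circles lie in disjoint discs.

\begin{lemma}\label{lem-far}
If $x,y$ are admissible and $|x-y|>2r_m$, then $\P(F_x\cap F_y)\leq(1+O(1/L))\,g^2$.
\end{lemma}

\begin{proof}
Fix good paths $w$ and $w'$. List in chronological order the first $|w|$ inner steps that the walk makes around $x$, together with the first $|w'|$ inner steps that it makes around $y$. The two kinds of steps take place in disjoint discs, so each step in the list ends before the next one starts. The $i$-th step starts at a stopping time. At that time we know its center, and also the direction that $w$ or $w'$ prescribes for it. By \eqref{eq-step} and the strong Markov property,
$$\P(W_x=w,\ W_y=w')\leq\big(\tfrac12+O(L^{-7})\big)^{|w|+|w'|}=(1+O(1/L))\,2^{-|w|}\,2^{-|w'|}\,.$$
Summing over $w$ and $w'$ completes the proof.
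\end{proof}

The next lemma is the only place where we use the barrier $U_k\geq2k^2$.

\begin{lemma}\label{lem-near}
If $x,y$ are admissible and $0<|x-y|\leq r_{m-1}/L$, then $\P(F_x\cap F_y)\leq4L^{46}p/|x-y|^2$.
\end{lemma}

\begin{proof}
Write $d=|x-y|$. Since $\P(F_x)\leq2p$, we may assume that $d>L^{23}$. On $F_x\cap F_y$, neither $x$ nor $y$ is visited by time $\sigma_x\wedge\sigma_y$. By symmetry, it therefore suffices to prove that
\begin{equation}\label{eq-goal}
\P\big(W_x\mbox{ is good},\ \tau_{\{x,y\}}>\sigma_x\big)\leq2L^{46}p/d^2\,.
\end{equation}

Let $j$ be the integer with $Ld\leq r_j<eLd$, so that $17\log L\leq j\leq m-1$. The function $f=2(j+1)-h_x-h_y$ is harmonic off $\{x,y\}$. By \eqref{eq-h} and $d\leq r_j/L$, it equals $2+O(1/L)$ on $\mathcal C_j(x)$ and $O(1/L)$ on $\mathcal C_{j+1}(x)$. Moreover, $h_x(x)=-7\log L+O(1)$ and $h_y(x)=j-\log L+O(1)$, and likewise with $x$ and $y$ exchanged. So $f=j+8\log L+O(1)$ on $\{x,y\}$. By optional stopping, for all $z\in\mathcal C_j(x)$,
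\begin{equation}\label{eq-q}
\P_z\big(\tau_{\{x,y\}}<\tau_{\mathcal C_{j+1}(x)}\big)=\frac{2+O(1/L)}{j+8\log L+O(1)}\geq\frac2j-\frac{17\log L}{j^2}=:q\,,
\end{equation}
where we used $\frac1{j+s}\geq\frac1j-\frac s{j^2}$ and $j\leq L$. Note that $q\geq1/j$ and $e^j\geq d/L^6$. Hence, for every $U\geq2j^2$,
\begin{equation}\label{eq-gain}
\Big((1-q)\,\frac{j+1}j\Big)^U\leq e^{-2j^2(q-1/j)}=L^{34}e^{-2j}\leq L^{46}/d^2\,.
\end{equation}

For a path $w$, let $\bar w$ be obtained by erasing its excursions below level $j$. Let $|\bar w|$ count the steps of $\bar w$ that start from $\{j+1,\dots,m-1\}$. Thus $\bar W_x$ is the record of visits to $\mathcal C_j(x),\dots,\mathcal C_m(x)$ alone, and each of its steps out of $j$ is a passage of the walk from $\mathcal C_j(x)$ to $\mathcal C_{j+1}(x)$. If $w$ is good, then $|\bar w|\leq L^6$ and $U_j(\bar w)=U_j(w)\geq2j^2$. Apply the strong Markov property at the start of each step of $\bar w$, using \eqref{eq-q} for the steps out of $j$ and \eqref{eq-step} for those counted by $|\bar w|$. Together with \eqref{eq-gain}, this gives
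$$\P\big(\bar W_x=\bar w,\ \tau_{\{x,y\}}>\sigma_x\big)\leq2\cdot2^{-|\bar w|}(1-q)^{U_j(\bar w)}\leq\frac{2L^{46}}{d^2}\cdot2^{-|\bar w|}\Big(\frac j{j+1}\Big)^{U_j(\bar w)}\,.$$
Simple random walk on $\{0,\dots,m\}$ goes from $j$ to $j+1$ without visiting $0$ with probability $\frac j{j+1}$. So $2^{-|\bar w|}(\frac j{j+1})^{U_j(\bar w)}$ is the probability that its path avoids $0$ and reduces to $\bar w$. By Lemma~\ref{lem-good}, the sum of these probabilities over distinct $\bar w$ is at most $p$, and \eqref{eq-goal} follows.
\end{proof}

\subsection{Proof for the lower bound}

Choose discs of radius $r_{m-1}/(2L)$ in the bulk, with centers at distance at least $3r_m$ from each other and from the starting vertex. Let $\mathcal B$ be their union. By placing the centers on a square grid we can have order $(n/r_m)^2$ such discs, so that $|\mathcal B|\geq c_3n^2/L^2$. All vertices of $\mathcal B$ are admissible. Lemma~\ref{lem-far} applies to pairs in different discs, and Lemma~\ref{lem-near} applies to pairs of distinct vertices in the same disc.

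Let $Z=\sum_{x\in\mathcal B}\one_{F_x}$ and $\mu=|\mathcal B|\,g$. Lemma~\ref{lem-one} gives $\E Z=(1+O(1/L))\mu$, while Lemma~\ref{lem-good} and \eqref{eq-p} give $\mu\geq c_1c_3L^{56}$. The pairs in a common disc, including the diagonal, contribute to $\E Z^2$ at most
$$|\mathcal B|\Big(2p+4L^{46}p\sum_{z\in\Z^2:\,0<|z|\leq n}|z|^{-2}\Big)=O(L^{47}|\mathcal B|\,p)=O(L^{49}\mu)=O(L^{-7}\mu^2)\,.$$
The remaining pairs contribute at most $(1+O(1/L))\mu^2$. By Cauchy--Schwarz,
$$\P(\tcov>t^-)\geq\P(Z>0)\geq\frac{(\E Z)^2}{\E Z^2}\geq1-O(1/L)\,.$$
Since $\sqrt{t^-/2n^2}\geq\sqrt{2/\pi}\,(L-c\log L)\geq\sqrt{2/\pi}\,L-c\log L$, this completes the proof of Theorems~\ref{thm-wired} and \ref{thm-torus}. \qed

\end{document}
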